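\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{dconj}{D-coloring conjecture}
\newtheorem*{lllem}{Lov\'asz Local Lemma}
\newtheorem*{chern}{Chernoff bounds}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\dci}{\chi'_D}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}

\title{A sharp bound for the D-chromatic index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every graph of sufficiently large maximum degree $\Delta$ has a proper
edge coloring with $\binom{\Delta+1}{2}$ colors in which every diamond is rainbow, and
that one color fewer suffices unless the graph contains $K_{\Delta+1}$.
This confirms a conjecture of Wang for large $\Delta$.
Along the way, we prove the fractional version of the conjecture for every $\Delta$.
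\end{abstract}

\section{Introduction}

A graph of maximum degree $\Delta$ has a proper edge coloring with $\Delta+1$ colors.
Once certain small subgraphs are also required to be \emph{rainbow}, that is, to have no
two edges of the same color, quadratically many colors may be needed.
Asking this of all paths with three edges leads to strong edge colorings.
Asking it only of $4$-cycles leads to the B-colorings of Gy\'arf\'as and
S\'ark\"ozy~\cite{GS23}, who studied them in connection with the $(7,4)$-conjecture.

Wang~\cite{Wan26a} considered the \emph{diamond}, the graph obtained from $K_4$ by deleting
an edge. A \emph{D-coloring} of a graph $G$ is a proper edge coloring in which every diamond,
induced or not, is rainbow. The \emph{D-chromatic index} $\dci(G)$ is the least number
of colors in a D-coloring. Greedy coloring yields
\[
\dci(G)\leq \tfrac{9}{16}\Delta^2+\tfrac12\Delta,
\]
as Wang showed. On the other hand, all edges of a complete graph need distinct colors, and
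he conjectured that no graph is worse.

\begin{dconj}
$\dci(G)\leq\binom{\Delta+1}{2}$ for every graph $G$ of maximum degree $\Delta$.
\end{dconj}

Wang verified the conjecture for $\Delta\leq 5$, and Tian and Wang~\cite{TW26} later improved
on the greedy bound. As far as we know, the conjecture has been open for every $\Delta\geq 6$.
We prove it for large $\Delta$ and determine when equality holds.

\begin{theorem}\label{thm:main}
There is a $\Delta_0$ such that every graph $G$ of maximum degree $\Delta\geq\Delta_0$ satisfies
\[
\dci(G)\leq\binom{\Delta+1}{2},
\]
with equality if and only if $G$ contains $K_{\Delta+1}$.
\end{theorem}

Our $\Delta_0$ is very large, and the conjecture remains open for $6\leq\Delta<\Delta_0$.
Its fractional relaxation, however, needs no assumption on the degree.
The \emph{fractional D-chromatic index} is the least total weight that can be put on the
possible color classes of D-colorings so that each edge is covered with weight at least~$1$.

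\begin{theorem}\label{thm:frac}
Every graph of maximum degree $\Delta$ has fractional D-chromatic index at most
$\binom{\Delta+1}{2}$.
\end{theorem}

The proof of Theorem~\ref{thm:main} treats two kinds of edges separately. Edges whose ends
have noticeably different neighborhoods are colored by a random procedure. The other
edges either are easy to color or lie in an almost complete subgraph, where we count colors exactly.

Three ideas are borrowed from earlier work. Coloring most edges at random, so that every
remaining edge has colors to spare, and then finishing greedily is the scheme of
Molloy and Reed~\cite{MR97}. Random ordered forests, and their conversion into a coloring by
assigning each edge to one of many forests, were used for strong edge colorings by
Wang~\cite{Wan26b}; see also the work of Luo, Yu and Zhou~\cite{LYZ26} on bipartite graphs.
Repeating colors on non-adjacent pairs inside an almost complete subgraph goes back to
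Reed~\cite{Ree98}.

Two related extremal problems have been solved recently. Cheng and Wang~\cite{CW26} proved the
Erd\H os--Ne\v set\v ril conjecture on strong edge colorings for large maximum degree.
For planar graphs, Verma~\cite{Ver26} completed the proof of the sharp bound
$\dci(G)\leq 2\Delta-1$ for $\Delta\geq6$. Neither result is used here.

\medskip
Graphs are finite and simple. We write $N(v)$ and $N[v]$ for the open and the closed neighborhood
of a vertex $v$, and $E(X)$ for the set of edges with both ends in a vertex set $X$.
An edge \emph{leaves} $X$ if exactly one of its ends is in $X$. Throughout,
\[
k=\binom{\Delta+1}{2}.
\]

\section{Strategy and proof of Theorem~\ref{thm:main}}\label{sec:outline}

Say that two distinct edges of $G$ \emph{conflict} if they share an end or lie in a common diamond.
A \emph{coloring} of a set $F\subseteq E(G)$ gives distinct colors to any two edges of $F$ that
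conflict in $G$. Thus a D-coloring is a coloring of $E(G)$.

For an edge $e=uv$, put
\[
C_e=N[u]\cap N[v]\qquad\text{and}\qquad D_e=(N[u]\cup N[v])\sm C_e .
\]
Note that $u,v\in C_e$. Two disjoint edges lie in a common diamond precisely when at least three
of the four pairs between them are adjacent. Hence, for every edge $f\neq e$,
\begin{equation}\label{conflict}
\text{$f$ conflicts with $e$}\iff
\text{$f$ has one end in $C_e$ and the other in $C_e\cup D_e$.}
\end{equation}

It is enough to consider regular graphs. Given a graph of maximum degree $\Delta$, take two
copies, join the two copies of each vertex of degree less than $\Delta$, and repeat until the
graph is $\Delta$-regular. The joining edges lie in no triangle, so for $\Delta\geq 2$ this
creates no $K_{\Delta+1}$ unless there was one before. Moreover, D-colorings and their
fractional versions restrict to subgraphs.

In a $\Delta$-regular graph, we define the \emph{defect} of $e=uv$ as
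$a_e=|N[u]\sm N[v]|=|N[v]\sm N[u]|$. Then
\[
|C_e|=\Delta+1-a_e\qquad\text{and}\qquad |D_e|=2a_e .
\]
We call $e$ \emph{$\eps$-loose} if $a_e\geq\eps\Delta$. The theorem rests on two lemmas.

\begin{lemma}\label{lem:loose}
For every $\eps\in(0,1)$ there is a $\gamma>0$ such that, for all sufficiently large $\Delta$,
the set of $\eps$-loose edges of any $\Delta$-regular graph can be colored with at most
$(\frac12-\gamma)\Delta^2$ colors.
\end{lemma}

\begin{lemma}\label{lem:dense}
Let $\eps=10^{-18}$, let $\Delta$ be sufficiently large, and let $G$ be a $\Delta$-regular graph
without $K_{\Delta+1}$. If $F\subseteq E(G)$ is inclusion-minimal among the sets that cannot be
colored with $k-1$ colors, then every edge of $F$ is $\eps$-loose.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A copy of $K_{\Delta+1}$ in $G$ is a component, and it needs exactly $k$ colors.
It therefore suffices to show that $k-1$ colors are enough for a graph of maximum degree at most
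$\Delta$ without $K_{\Delta+1}$. We may assume that the graph is $\Delta$-regular.

If $k-1$ colors are not enough, choose a minimal set $F$ of edges that cannot be colored with
them. By Lemma~\ref{lem:dense}, all edges of $F$ are $10^{-18}$-loose.
Lemma~\ref{lem:loose} then colors $F$ with fewer than $\Delta^2/2\leq k-1$ colors,
a contradiction.
\end{proof}

We prove Lemma~\ref{lem:loose} in Section~\ref{sec:procedure}, using a random forest that we
introduce next. Lemma~\ref{lem:dense} is proved in Section~\ref{sec:dense}.

\section{A forest with few conflicts}\label{sec:forest}

Let $G$ be $\Delta$-regular with $\Delta\geq1$. Give each vertex an independent label that is
exponentially distributed with mean~$1$, and order the vertices by increasing label.
For a vertex $x$, let $p(x)$ be the first vertex of $N[x]$. Define
\[
S=\{xp(x): x\in V(G),\ p(x)\neq x\}.
\]
We call $x$ the \emph{child} and $p(x)$ the \emph{parent} of the edge $xp(x)$.
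The parent of an edge precedes its child, and every vertex is the child of at most one edge of $S$.
In particular, $S$ is a forest. We order the edges of $S$ by their parents, breaking ties arbitrarily.

For an edge $uv$ of $G$, the events $p(v)=u$ and $p(u)=v$ are disjoint, and each has probability
$1/(\Delta+1)$. Therefore
\begin{equation}\label{marginal}
\bP[e\in S]=\frac{2}{\Delta+1}\qquad\text{for every }e\in E(G).
\end{equation}

\begin{lemma}\label{lem:back}
Every edge of $S$ conflicts with at most $\Delta-1$ earlier edges of $S$.
\end{lemma}

\begin{proof}
Let $e\in S$ have child $v$ and parent $u$. Let $f$ be an earlier edge of $S$ that conflicts with $e$,
and let $x$ be its child and $w$ its parent. If $w\neq u$, then $w$ precedes $u$.
As $u$ is the first vertex of $N[v]$, this implies $w\notin N[v]$, so $w\notin C_e$.
By~\eqref{conflict}, we then have $x\in C_e$. We have shown that
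\begin{equation}\label{either}
p(x)=u\quad\text{or}\quad x\in C_e .
\end{equation}
In both cases $x$ lies in $N[u]\sm\{v\}$, a set of size $\Delta$.

The vertex $p(u)$ also lies in this set, since $v$ comes after $u$. We claim that $x\neq p(u)$.
If $p(u)=u$, then $u$ is not the child of any edge. Otherwise $p(u)$ precedes $u$. Then $p(u)$
is not the child of an edge with parent $u$, and it does not lie in $N[v]$, so it
fails~\eqref{either}. This leaves at most $\Delta-1$ choices for $x$, and $x$ determines $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
We may assume that the graph is $\Delta$-regular and that $\Delta\geq1$.
By Lemma~\ref{lem:back}, the forest $S$ can be colored greedily with $\Delta$ colors.
Choose one of these colors uniformly at random, and let $I$ be its class.
By~\eqref{marginal}, each edge lies in $I$ with probability $2/(\Delta(\Delta+1))=1/k$.
Multiplying the distribution of $I$ by $k$ gives the required weights.
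\end{proof}

To get below $k$ colors, we show that a loose edge often conflicts with far fewer than $\Delta$
edges of the whole forest. Call $S$ \emph{good for} an edge $e$ of $G$ if at most
$\Delta+1-a_e/2$ edges of $S$ conflict with $e$.

\begin{lemma}\label{lem:good}
If $e$ is $\eps$-loose, then $S$ is good for $e$ with probability at least
$\frac45\exp(-3/\eps)$.
\end{lemma}

\begin{proof}
Write $a=a_e$. At most $|C_e|=\Delta+1-a$ edges of $S$ have their child in $C_e$.
By~\eqref{conflict}, every other edge of $S$ that conflicts with $e$ has its child in $D_e$ and
its parent in $C_e$. Thus $S$ is good for $e$ whenever
\[
Y=|\{x\in D_e: p(x)\in C_e\}|
\]
is at most $a/2$.

Put $\tau=3/(\eps\Delta)$, and let $A$ be the event that all labels in $C_e$ exceed $\tau$.
Since $a\geq1$, we have $|C_e|\leq\Delta$ and hence $\bP[A]\geq\exp(-3/\eps)$.
Condition on $A$. If $p(x)\in C_e$, then all labels in $N[x]\sm C_e$ exceed $\tau$ as well.
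This set has at least $\Delta+1-|C_e|=a$ vertices, and their labels are independent of $A$. So
\[
\bE[Y\mid A]\leq 2a\exp(-\tau a)\leq 2a\exp(-3)<a/10 .
\]
By Markov's inequality, $\bP[Y\leq a/2\mid A]\geq\frac45$.
\end{proof}

\section{Coloring the loose edges}\label{sec:procedure}

We use the following two standard tools; see~\cite{MR02}.

\begin{chern}
Let $Y$ be a sum of independent $\{0,1\}$-valued random variables, let $0<\eta\leq1$, and let
$M\geq\bE[Y]$. Then
\[
\bP[Y\leq(1-\eta)\bE[Y]]\leq\exp(-\eta^2\bE[Y]/2),\qquad
\bP[Y\geq(1+\eta)M]\leq\exp(-\eta^2M/3).
\]
\end{chern}

\begin{lllem}
Consider finitely many events, each of probability at most $\pi$ and each mutually independent of all
but at most $d$ of the others. If $3\pi(d+1)\leq1$, then with positive probability none of them occurs.
\end{lllem}

The plan is to take many independent copies of $S$, each with a small palette of its own, and to
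assign most loose edges to a copy that contains them. The few remaining edges will find spare colors
in the palettes of the copies that are good for them.

\begin{proof}[Proof of Lemma~\ref{lem:loose}]
In this proof, loose means $\eps$-loose, and implicit constants may depend on $\eps$. Set
\[
\beta=\tfrac12\exp(-3/\eps),\qquad \theta=\frac{\beta\eps}{100},\qquad \gamma=\frac\theta4,
\]
and
\[
m=\lceil\Delta^{3/2}\rceil,\qquad
\ell=\left\lceil\Big(1-\frac\theta8\Big)\frac{2m}{\Delta+1}\right\rceil,\qquad
s=\left\lfloor\Big(1-\frac\theta2\Big)\frac{\Delta^2}{2m}\right\rfloor .
\]
We use $m$ disjoint palettes with $s$ colors each. For large $\Delta$, we have $s=\Theta(\sqrt\Delta)$ and
\begin{equation}\label{total}
0.4\Delta^2\leq ms\leq(\tfrac12-\gamma)\Delta^2 .
\end{equation}

\medskip\noindent
\emph{Choosing the forests.}
Let $S_1,\ldots,S_m$ be independent copies of $S$. We claim that, with positive probability,
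every loose edge $e$ has the following two properties:
\begin{enumerate}[\rm (i)]
\item $e$ lies in at least $\ell$ of the forests;
\item at least $\beta m$ of the forests are good for $e$.
\end{enumerate}
By~\eqref{marginal}, the number in~(i) is binomial with mean $2m/(\Delta+1)\geq\sqrt\Delta$.
By Lemma~\ref{lem:good}, the number in~(ii) is binomial with mean at least $1.6\beta m$.
So the probability that (i) or (ii) fails for $e$ is $\exp(-\Omega(\sqrt\Delta))$.
This event is determined by the labels of the vertices at distance at most~$2$ from an end of $e$.
It is therefore mutually independent of all but $O(\Delta^5)$ of the other such events, and the
Local Lemma proves the claim. Fix forests that satisfy (i) and (ii).

\medskip\noindent
\emph{Assigning the edges.}
For each loose edge, designate $\ell$ forests that contain it. Independently for each loose edge,
\emph{defer} it with probability $\theta$, and otherwise \emph{assign} it to one of its designated
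forests, chosen uniformly at random. The probability that a given edge is assigned to a given forest is
at most $\rho=(1-\theta)/\ell$. We have
\[
\frac{(\Delta+1)\rho}{s}\leq(1+o(1))\frac{1-\theta}{(1-\theta/8)(1-\theta/2)}
\leq(1+o(1))\Big(1-\frac{3\theta}{8}\Big),
\]
so, for large $\Delta$,
\begin{equation}\label{load}
(\Delta+1)\rho\leq(1-\theta/4)s .
\end{equation}
We claim that, with positive probability, the following holds for every loose edge $e$ and every $t$:
\begin{enumerate}[\rm (a)]
\item if $e\in S_t$, then fewer than $s$ edges assigned to $S_t$ precede $e$ in $S_t$ and conflict with $e$;
\item if $S_t$ is good for $e$, then at most $(1-\eps/4)s$ edges assigned to $S_t$ conflict with~$e$;
\item at most $2\theta\Delta^2$ deferred edges conflict with $e$.
\end{enumerate}
Each of these three counts is a sum of independent indicators.
In~(a), the mean is at most $(1-\theta/4)s$, by Lemma~\ref{lem:back} and~\eqref{load}.
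In~(b), at most $\Delta+1-\eps\Delta/2\leq(1-\eps/3)(\Delta+1)$ edges of $S_t$ conflict with $e$,
so the mean is at most $(1-\eps/3)s$. For~(c), note that by~\eqref{conflict} a loose edge $e$ conflicts
with at most $|C_e|\Delta\leq\Delta^2$ edges, so the mean is at most $\theta\Delta^2$.
Hence each condition fails with probability $\exp(-\Omega(\sqrt\Delta))$.

There are at most $2m+1$ conditions for each loose edge $e$, and they depend only on the choices made by
the loose edges that conflict with $e$. Each condition thus shares a random choice with at most
$(2m+1)\Delta^4$ others. The Local Lemma again applies. Fix an assignment that satisfies (a), (b) and (c).

\medskip\noindent
\emph{Coloring.}
For each $t$, color the edges assigned to $S_t$ from the $t$-th palette, greedily in the order of $S_t$.
This is possible by~(a). Edges assigned to different forests receive different colors.

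Now let $e$ be a deferred edge. By~(b), the palette of each forest that is good for $e$ contains at
least $\eps s/4$ colors that appear on no edge in conflict with $e$. By~(ii) and~\eqref{total}, the
number of colors still available for $e$ is at least
\[
\beta m\cdot\frac{\eps s}{4}\geq\frac{\beta\eps}{10}\Delta^2=10\theta\Delta^2 .
\]
By~(c), this exceeds the number of deferred edges that conflict with $e$. So the deferred edges can be
colored greedily too, and by~\eqref{total} we have used at most $(\frac12-\gamma)\Delta^2$ colors.
\end{proof}

\section{Edges in almost complete subgraphs}\label{sec:dense}

An edge of small defect with many conflicts lies in an almost complete subgraph on about $\Delta$
vertices. We show that most of the edges of this subgraph can be colored last. If the subgraph misses
many disjoint edges, we save colors by repeating them. Otherwise it contains a very large clique,
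and we count the conflicts of the edges of that clique.

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Put $\delta=10^{-7}$, and recall that $\eps=10^{-18}$. As $\Delta$ is large, $k-2\geq\Delta^2/2$.
Suppose that some $e_0\in F$ has $a_{e_0}<\eps\Delta$. We will color $F$ with $k-1$ colors, which is
a contradiction.

\medskip\noindent
\emph{The almost complete subgraph.}
Let $C=C_{e_0}$, so that $(1-\eps)\Delta\leq|C|\leq\Delta+1$. By the minimality of $F$, the edge $e_0$
conflicts with at least $k-1$ edges of $F$. At most $2\eps\Delta^2$ edges have an end in $D_{e_0}$, so
\eqref{conflict} gives
\begin{equation}\label{FC}
|F\cap E(C)|\geq(\tfrac12-2\eps)\Delta^2 .
\end{equation}
Consequently, the number of edges that leave $C$ is $|C|\Delta-2|E(C)|\leq5\eps\Delta^2$.

Let $U$ be the set of vertices of $G$ with at least $0.9\Delta$ neighbors in $C$. Counting the edges that
leave $C$ shows that $|U\sm C|\leq6\eps\Delta$ and $|C\sm U|\leq50\eps\Delta$. It follows that
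\begin{equation}\label{Uprop}
\begin{minipage}{0.85\textwidth}
$|U|\leq(1+7\eps)\Delta$, at most $61\eps\Delta^2$ edges leave $U$, and every vertex of $U$ has at most
$0.11\Delta$ non-neighbors in $U$.
\end{minipage}
\end{equation}

Select disjoint pairs $\{x_1,y_1\},\ldots,\{x_\nu,y_\nu\}$ of non-adjacent vertices of $U$, one after the
other, until either $\nu=\lfloor\delta\Delta\rfloor$ or no further pair exists. Let $Z$ be their union,
and let $Q=U\sm Z$. Then
\begin{equation}\label{Qprop}
|C\sm Q|\leq3\delta\Delta,\qquad |Q\cap C|\geq(1-3\delta)\Delta,\qquad |F\cap E(Q)|\geq0.49\Delta^2,
\end{equation}
where the last bound uses~\eqref{FC}. Moreover, at most $(61\eps+2\delta)\Delta^2\leq3\delta\Delta^2$ edges
leave~$Q$.

Consider an edge $f$ with an end $x\in U$. An edge outside $E(Q)$ that conflicts with $f$ either leaves $Q$
or has no end in $Q$. In the second case, \eqref{conflict} shows that it has an end in
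$C_f\sm Q\subseteq N[x]\sm Q$. Thus
\begin{equation}\label{ext}
\text{$f$ conflicts with at most $3\delta\Delta^2+|N[x]\sm Q|\,\Delta$ edges outside $E(Q)$.}
\end{equation}
Here $|N[x]\sm Q|\leq1+0.1\Delta+|C\sm Q|\leq0.11\Delta$.

\medskip\noindent
\emph{Coloring the edges inside $Z$.}
By~\eqref{Qprop}, the set $F\sm(E(Q)\cup E(Z))$ is a proper subset of $F$, so it has a coloring with $k-1$
colors. We extend this coloring to all of $E(Z)$ and $E(Q)$, whether or not their edges belong to $F$.

For $i<j$, form the two classes
\[
\{x_ix_j,\,y_iy_j\}\cap E(G)\qquad\text{and}\qquad\{x_iy_j,\,y_ix_j\}\cap E(G).
\]
These $\nu(\nu-1)$ classes partition $E(Z)$, although some may be empty. Two edges of the same class do not
conflict, as they are disjoint and neither $x_iy_i$ nor $x_jy_j$ is an edge. We give each class in turn a
single color. Since $E(Q)$ is still uncolored, \eqref{ext} shows that at most
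$2(0.11+3\delta)\Delta^2<k-1$ colors are forbidden for a class. So $E(Z)$ gets colored with at most
$\nu(\nu-1)$ different colors.

\medskip\noindent
\emph{Coloring the edges inside $Q$.}
For $e\in E(Q)$, let $\sigma(e)$ be $\nu(\nu-1)$ plus the number of edges outside $E(Z)$ that conflict
with $e$. No matter how we continue, at most $\sigma(e)$ colors will appear on edges in conflict with $e$.
Call $e$ \emph{safe} if $\sigma(e)\leq k-2$, and let $g$ be the number of safe edges. We will show that
\begin{equation}\label{goal}
g>4\delta\Delta^2+|N[u]\sm Q|\,\Delta\qquad\text{for every }u\in Q .
\end{equation}

This suffices to finish. Color the unsafe edges of $E(Q)$ first, in any order. Since
$|E(Q)|\leq|U|\Delta/2\leq(\frac12+\delta)\Delta^2$, it follows from~\eqref{ext} and~\eqref{goal} that an
unsafe edge $uv$ conflicts with at most
\[
|E(Q)|-g+3\delta\Delta^2+|N[u]\sm Q|\,\Delta<\Delta^2/2
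\]
colored edges when its turn comes. So a color is available for it. Afterwards, a color is available for
each safe edge by definition. It remains to prove~\eqref{goal}.

\medskip\noindent
\emph{Case 1: $\nu=\lfloor\delta\Delta\rfloor$.}
By~\eqref{Uprop}, at most $0.061\Delta$ vertices of $Q$ have more than $1000\eps\Delta$ neighbors outside $U$.
By~\eqref{Qprop}, at least $0.42\Delta^2$ edges of $E(Q)$ avoid these vertices. Let $e=uv$ be one of them.

There are at most $\binom{|U|}{2}-\binom{2\nu}{2}$ edges in $E(U)\sm E(Z)$, and at most $61\eps\Delta^2$ edges
leave $U$. An edge with no end in $U$ that conflicts with $e$ has an end in $C_e\sm U\subseteq N(u)\sm U$, so
there are at most $1000\eps\Delta^2$ such edges. Using $\binom{2\nu}{2}-\nu(\nu-1)=\nu^2\geq\delta^2\Delta^2/2$,
we obtain
\[
\sigma(e)\leq\binom{|U|}{2}-\nu^2+1061\eps\Delta^2
\leq\Big(\frac12+1069\eps-\frac{\delta^2}{2}\Big)\Delta^2<\frac{\Delta^2}{2}.
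\]
Hence $e$ is safe. So $g\geq0.42\Delta^2$, and \eqref{goal} holds because $|N[u]\sm Q|\leq0.11\Delta$.

\medskip\noindent
\emph{Case 2: $\nu<\lfloor\delta\Delta\rfloor$.}
Now $Q$ is a clique. Put $q=|Q|$ and $r=\Delta+1-q$, so that every vertex of $Q$ has exactly $r$ neighbors
outside $Q$. As $G$ contains no $K_{\Delta+1}$, we have $r\geq1$. By~\eqref{Qprop}, we have $q\geq0.99\Delta$ and
$r\leq4\delta\Delta$. To prove~\eqref{goal}, it is therefore enough to show that $g\geq0.002\binom q2$.

Every vertex of $Q$ has at least $2\nu-r$ non-neighbors in $Z$. By~\eqref{Uprop}, this gives
$(2\nu-r)q\leq2\nu\cdot0.11\Delta$, and hence $r\geq7\nu/4$. For $\nu\geq1$ we get
$\binom r2\geq\frac{49}{32}\nu^2-\frac78\nu>\nu(\nu-1)$. Thus
\begin{equation}\label{rnu}
\binom r2\geq\nu(\nu-1),\qquad\text{with strict inequality if }\nu\geq1 .
\end{equation}

Call an edge \emph{outer} if it joins $Q$ to $V(G)\sm U$. Let $b$ be the number of outer edges, and let $b_u$ be
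the number of those at $u\in Q$. For $e=uv\in E(Q)$, let $\lambda_e$ be the number of outer edges that do not
conflict with $e$.

Exactly $\binom q2+qr=k-\binom r2$ edges have an end in $Q$. Of these, $e$ itself and $\lambda_e$ outer edges do
not conflict with $e$. Next, consider an edge outside $E(Z)$ that has no end in $Q$ and conflicts with $e$. Both of
its ends lie in $(N(u)\cup N(v))\sm Q$, a set of at most $2r$ vertices, and at least one end lies outside $U$.
There are at most $2r(b_u+b_v)$ such edges. Altogether,
\begin{equation}\label{sigma}
\sigma(e)\leq k-1-\left[\binom r2-\nu(\nu-1)\right]-\Big[\lambda_e-2r(b_u+b_v)\Big].
\end{equation}

If $b=0$, then the $r\geq1$ neighbors outside $Q$ of a vertex of $Q$ all lie in $Z$. So $\nu\geq1$, and
by~\eqref{rnu} and~\eqref{sigma} every edge of $E(Q)$ is safe.

Assume then that $b>0$, and choose $e=uv\in E(Q)$ uniformly at random. Let $wy$ be an outer edge with $y\notin U$.
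The vertex $y$ has fewer than $0.9\Delta$ neighbors in $C$, so by~\eqref{Qprop} it has at least $0.099\Delta$
non-neighbors in $Q$. With probability at least $0.008$, both $u$ and $v$ are among them. In that case
$y\notin C_e\cup D_e$, and $wy$ does not conflict with $e$. Hence $\bE[\lambda_e]\geq0.008b$. As $\lambda_e\leq b$,
this implies
\[
\bP[\lambda_e\geq0.004b]\geq0.004 .
\]
On the other hand, $\bE[b_u+b_v]=2b/q$, so Markov's inequality yields
\[
\bP[b_u+b_v>1000b/q]\leq0.002 .
\]
With probability at least $0.002$, we therefore have
\[
2r(b_u+b_v)\leq\frac{2000r}{q}\,b<0.001b<\lambda_e .
\]
For every such $e$, the second bracket in~\eqref{sigma} is a positive integer, and the first is non-negative
by~\eqref{rnu}. So $e$ is safe, and $g\geq0.002\binom q2$, as required.
\end{proof}

\section{The bounds are tight}\label{sec:tight}

Any two edges of $K_{\Delta+1}$ conflict, so the bound $k$ in Theorems~\ref{thm:main} and~\ref{thm:frac} is
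attained. The bound $k-1$ for graphs without $K_{\Delta+1}$ is attained as well. Indeed, delete one edge from
$K_{\Delta+1}$, where $\Delta\geq3$. Any four vertices still span at least five edges, so the remaining $k-1$
edges pairwise conflict.

Graphs that come close to these values must have edges that lie in almost $\Delta$ triangles. To see this, note that
an edge in $t$ triangles of a $\Delta$-regular graph has defect $\Delta-1-t$, and that the regularization of
Section~\ref{sec:outline} adds no triangles at existing edges and only new edges that lie in none, apart from copies
of old ones. Hence Lemma~\ref{lem:loose} gives, for each $\eps>0$, a $\gamma>0$ such that
$\dci(G)\leq(\frac12-\gamma)\Delta^2$ whenever $\Delta$ is large and every edge of $G$ lies in at most
$(1-\eps)\Delta$ triangles.

\section{What remains for small degrees}

Counting conflicts cannot prove the conjecture on its own, whatever the order in which the edges are colored.
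In the complete $4$-partite graph with parts of size $n$, we have $\Delta=3n$, and every edge conflicts with
$5n^2+2n-2$ others. This is about $\frac59\Delta^2$, and it exceeds $k$ for all $n\geq2$.

The forests of Section~\ref{sec:forest} avoid this obstacle for every $\Delta$, but they cover the edges evenly only
on average. We need a large degree to turn that average into a partition, and the probability in
Lemma~\ref{lem:good} makes the resulting $\Delta_0$ enormous. A proof for all $\Delta$ along these lines would need a
deterministic substitute for Section~\ref{sec:procedure}, and we do not have one.

\end{document}
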